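\documentclass[12pt,times]{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Cp}{\mathbb{C}^{+}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\begin{frontmatter}

\title{Convergence and divergence of the Lie expansions of the simple pendulum's rotation solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transformation of the rotating pendulum to action-angle variables can be expanded with either Deprit's or Hori's Lie generator. The two methods are formally equivalent, but their convergence properties are shown to be different. The series of the transformation converge in the whole rotation regime, whereas Deprit's generator converges in a smaller domain, which is found explicitly. Hori's generator diverges factorially for every nonzero value of the small parameter, however its integration constants are chosen. The same divergence is proved for every nonconstant trigonometric polynomial potential, with any number of degrees of freedom. It is caused by a universal sequence of Fourier coefficients, whose asymptotic form is obtained, and does not depend on small divisors. With the usual integration constants, divergence is also proved for every nonconstant even analytic potential in one degree of freedom.
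\end{abstract}

\end{frontmatter}

\section{Introduction}

The simple pendulum is a natural test for canonical perturbation methods, because their outcome can be compared with action-angle variables that are known in closed form \cite{Brizard}. Lara and Ferrer \cite{LaraFerrer} made this comparison in the rotation regime. They applied Deprit's Lie transforms \cite{Deprit} up to the fifth order and recovered the series obtained from elliptic functions by expansion and reversion. They inferred convergence from this agreement, under the assumption that the expansion parameter is small enough.

That work leaves open how small the parameter must be, and whether the generator of the transformation converges too. The first question has been explored numerically \cite{SussmanWisdom}, and quantitative domains of analyticity are available for the action-angle variables of general one-dimensional systems \cite{BiascoChierchia}. Besides, the reduced Hamiltonian of the pendulum has been much studied as the classical limit of the Mathieu eigenvalues and as an instanton series in gauge theory \cite{BasarDunne}. No novelty is claimed for the convergence of that particular series, which is an intermediate step here.

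The second question depends on the method. Deprit's transformation is the flow of a non-autonomous Hamiltonian, with the small parameter acting as time. Hori's \cite{Hori} is the time-one map of a single autonomous Hamiltonian. Both algorithms are equivalent order by order \cite{HenrardRoels}. It is well known that an analytic map close to the identity is exponentially close to a time-one map \cite{Neishtadt,GelfreichVieiro} but need not be one, and divergent examples have been constructed for the related Magnus and Baker--Campbell--Hausdorff series \cite{Beauchard}. However, these facts do not decide the question for a given Hamiltonian, particularly an integrable one. Moreover, Hori's algorithm leaves an arbitrary function of the momenta free at each order, and one might hope to obtain convergence by choosing these functions well.

The main result of this paper, Theorem~\ref{th:hori}, is that no such choice exists, either for the pendulum or for any rotor perturbed by a nonconstant trigonometric polynomial. To my knowledge, this has not been shown before. The proof isolates the extreme harmonics of the generator, a device familiar from the passage from the standard to the semistandard map \cite{GreenePercival}. These harmonics are unaffected by the free functions, and turn out to form the infinitesimal generator of a rational map of degree two. Such generators are known to diverge \cite{Szekeres,Baker}, and their growth can be found from \'Ecalle's theory, used here in the form given by Dudko and Sauzin \cite{DudkoSauzin}.

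The exact radii of the convergent expansions are derived first. Then Hori's generator is studied for trigonometric polynomials and, by a different argument, for even analytic potentials. The oscillation regime is not considered.

\section{Hamiltonian reduction of the perturbed rotor}

In units in which the moment of inertia is 1, the Hamiltonian is
\begin{equation}\label{ham}
\mathcal{H}=\tfrac12\Theta^2+\kappa V(\theta),\qquad \Theta>0 .
\end{equation}
The pendulum corresponds to $V=-\cos\theta$ and $\kappa=mgl$. Averages over angles are written $\av{\cdot}$, and $\Cp$ is the open upper half-plane. Except in Section~\ref{s:hori}, $V$ is a nonconstant, even, real analytic, $2\pi$-periodic function with $\av{V}=0$. Its extreme values are $V_-<0<V_+$.

\subsection{Action-angle variables}

The reduced Hamiltonian $\Phi(\Theta';\kappa)$ and the generating function in mixed variables are defined by
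\begin{equation}\label{action}
\Theta'=\bigl\langle\sqrt{2(\Phi-\kappa V)}\bigr\rangle,\qquad
\mathcal{S}=\int_0^\theta\sqrt{2(\Phi-\kappa V(\vartheta))}\,\dd\vartheta .
\end{equation}
The relations $\theta'=\partial\mathcal{S}/\partial\Theta'$ and $\Theta=\partial\mathcal{S}/\partial\theta$ give the transformation $\mathcal{T}:(\theta',\Theta')\mapsto(\theta,\Theta)$. By the implicit function theorem, $\mathcal{T}$ is analytic for small complex $\kappa$ in a complex neighborhood of each circle $\Theta'=\mathrm{const}$. It is the identity for $\kappa=0$ and commutes with the reflection $\theta\mapsto-\theta$. It is also homogeneous, in the sense that $\theta$ and $\Theta/\Theta'$ depend only on $\theta'$ and on
\[
\epsilon=\kappa/\Theta'^2 .
\]

\subsection{The generators of Deprit and Hori}\label{s:gen}

Deprit's generator $\mathcal{W}=\sum_{n\ge0}\kappa^nW_{n+1}/n!$ defines a formal transformation by
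\[
\frac{\dd\theta}{\dd\kappa}=\frac{\partial\mathcal{W}}{\partial\Theta},\qquad
\frac{\dd\Theta}{\dd\kappa}=-\frac{\partial\mathcal{W}}{\partial\theta}.
\]
Hori's generator $\chi=\sum_{n\ge1}\kappa^n\chi_n$ transforms functions by $\exp L_\chi$, where $L_\chi=\{\,\cdot\,,\chi\}$ and $\{\theta,\Theta\}=1$. The requirement
\begin{equation}\label{horieq}
\exp(L_\chi)\,\mathcal{H}=\sum_{n\ge0}\kappa^n\Phi_n(\Theta)
\end{equation}
leads at order $n$ to the homological equation
\begin{equation}\label{homological}
\Theta\,\frac{\partial\chi_n}{\partial\theta}=\widetilde H_n-\Phi_n,\qquad \Phi_n=\av{\widetilde H_n},
\end{equation}
where $\widetilde H_n$ is built from $\Theta^2/2$, $V$ and $\chi_1,\dots,\chi_{n-1}$ by Poisson brackets. The terms $W_n$ satisfy equations of the same form. The averages $\av{\chi_n}$ and $\av{W_n}$ are arbitrary smooth functions of $\Theta$, called the \emph{integration constants}. The \emph{standard} choice, made in \cite{LaraFerrer}, sets them to zero.

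With the standard choice, both methods produce the Taylor series of $\mathcal{T}$ and $\Phi$ to all orders. Indeed, by induction, $\chi_n$ and $W_n$ are $\Theta^{1-2n}$ times odd functions of $\theta$. Either formal transformation $\widehat{\mathcal{T}}$ is therefore homogeneous and commutes with the reflection. Write $\mathcal{T}^{-1}\circ\widehat{\mathcal{T}}(\theta,\Theta)=(a,b)$. Since $\Phi(b)=\mathcal{H}\circ\widehat{\mathcal{T}}$ does not depend on $\theta$, neither does $b$. Canonicity then reads $(\partial_\theta a)(\partial_\Theta b)=1$, and $\av{\partial_\theta a}=1$ forces both factors to be 1. Thus $a-\theta$ is odd in $\theta$ and independent of it, so it vanishes. The coefficient of $\kappa^n$ in $b-\Theta$ is a constant homogeneous of degree $1-2n$ in $\Theta$, so it vanishes too.

\section{Convergent series expansions}

\subsection{The reduced Hamiltonian}\label{s:F}

Using the principal square root, let
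\[
F(u)=u\,\bigl\langle\sqrt{1-V/u}\bigr\rangle^2=u-\frac{\av{V^2}}{4u}+O(u^{-2}).
\]
This function is holomorphic outside the slit $[V_-,V_+]$ and continuous up to each side of it. For $u\in\Cp$ or $u>V_+$,
\begin{equation}\label{Frho}
F=\av{\rho}^2,\qquad F'=\av{\rho}\av{1/\rho},\qquad \rho=\sqrt{u-V},
\end{equation}
with $\rho$ in the closed first quadrant. If $U$ is the inverse of $F$ near infinity, Eq.~(\ref{action}) gives
\begin{equation}\label{PhiU}
\Phi=\kappa\,U(z),\qquad z=1/(2\epsilon).
\end{equation}

Define
\begin{equation}\label{zstar}
z_+=\bigl\langle\sqrt{V_+-V}\bigr\rangle^2,\qquad
z_-=\bigl\langle\sqrt{V-V_-}\bigr\rangle^2,\qquad z_*=\max(z_+,z_-).
\end{equation}
At a point $u=\lambda V_++(1-\lambda)V_-$ of the slit,
\[
u-V=\lambda(V_+-V)-(1-\lambda)(V-V_-).
\]
Hence, writing $[x]^+=\max(x,0)$,
\[
|F(u\pm i0)|=\bigl\langle\sqrt{[u-V]^+}\bigr\rangle^2+\bigl\langle\sqrt{[V-u]^+}\bigr\rangle^2
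\le\lambda z_++(1-\lambda)z_-\le z_* .
\]
When $|z|>z_*$, the function $F-z$ thus has winding number 0 along a contour close to the slit, and 1 along a large circle. It has exactly one zero, which is simple. Therefore $U$ is holomorphic for $|z|>z_*$, and its values there avoid the slit.

This domain cannot be enlarged to $|z|>z_*-\eta$ for any $\eta>0$. Replacing $(V,\kappa)$ by $(-V,-\kappa)$ if needed, assume $z_*=z_+=F(V_+)$. Let $u$ decrease to $V_+$. Then $F'\to\infty$, because $V_+-V$ has a zero of order at least two. On the other hand, $(u-V_+)^{1/2}F'\to0$ by dominated convergence. If $U$ were holomorphic at $z_+$, the first limit would force $U-V_+$ to have a zero of order $m\ge2$ there. Then $F'$ would grow like $(u-V_+)^{1/m-1}$, contradicting the second limit.

Consequently, the radius of convergence of $\Phi$ in $\epsilon$ is $1/(2z_*)$. For the pendulum $z_\pm=8/\pi^2$, and the radius is $\pi^2/16$. This is the value of $\epsilon$ at the separatrix, where $\Theta'=4\sqrt\kappa/\pi$.

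\subsection{The transformation of the pendulum}

The Fourier series of the Jacobi amplitude gives \cite{LaraFerrer}
\begin{equation}\label{fourier}
\theta=\theta'+4\sum_{n\ge1}\frac{q^n\sin n\theta'}{n(1+q^{2n})},\qquad
\Theta=\frac{\partial\Phi}{\partial\Theta'}\,\frac{\partial\theta}{\partial\theta'},
\end{equation}
where $q$ is the nome for the squared modulus
\[
k^2=\frac{2\kappa}{\Phi+\kappa}=\frac{2}{1+U(z)} .
\]
For $|\epsilon|<\pi^2/16$ the values of $U$ avoid $[-1,1]$. Hence $k^2$ is a holomorphic function of $\epsilon$ that avoids $[1,\infty)$. It is classical that the nome is holomorphic, with $|q|<1$, for $k^2\in\CC\setminus[1,\infty)$ \cite{WhittakerWatson}. It follows that both functions in Eq.~(\ref{fourier}) are holomorphic in this disk, with bounds on smaller disks that are uniform in real $\theta'$. For no $\theta'$ can both be holomorphic in a larger disk, because $\Theta^2/2-\kappa\cos\theta=\Phi$.

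\subsection{Deprit's generator of the pendulum}

When $\kappa$ is regarded as time, $\mathcal{S}$ generates a transformation to constant variables. The Hamilton--Jacobi equation then gives $\mathcal{W}=-\partial\mathcal{S}/\partial\kappa$. This function is periodic and odd in $\theta$, so it is the standard generator. Put
\[
v(\vartheta)=1+\cos\vartheta,\qquad p(\vartheta)=\sqrt{\Theta^2+2\kappa(\cos\vartheta-\cos\theta)} .
\]
Differentiation of the first of Eqs.~(\ref{action}) yields $\partial\Phi/\partial\kappa=1-\av{v/p}/\av{1/p}$, where the averages are over $\vartheta$. Hence
\begin{equation}\label{W}
\mathcal{W}=\frac{\av{v/p}}{\av{1/p}}\int_0^\theta\frac{\dd\vartheta}{p}-\int_0^\theta\frac{v\,\dd\vartheta}{p}.
\end{equation}
Let $\kappa_0=\Theta^2/[2(1+|\cos\theta|)]$. For $|\kappa|<\kappa_0$, both $p^2$ and $1/p$ have positive real part. Thus $\av{1/p}\ne0$, and $\mathcal{W}$ is holomorphic.

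Suppose that $\sin\theta\neq0$. Since $\mathcal{W}$ is odd in $\theta$ and invariant under $(\theta,\kappa)\mapsto(\pi-\theta,-\kappa)$, it is enough to take $0<\theta\le\pi/2$. Then
\[
p^2=2(\kappa_0-\kappa)\,v(\theta)+2\kappa\,v(\vartheta).
\]
Because $v\geq1$ on $[0,\theta]$, the two integrals in Eq.~(\ref{W}) are holomorphic and positive at $\kappa_0$. As $\kappa$ increases to $\kappa_0$, $\av{v/p}$ has a finite positive limit. In contrast, $\av{1/p}$ grows like $|\log(\kappa_0-\kappa)|$, owing to the double zero of $v$ at $\pi$. Their quotient tends to zero more slowly than any positive power of $\kappa_0-\kappa$, so $\mathcal{W}$ is singular at $\kappa_0$. In summary:

\begin{theorem}\label{th:conv}
The series of the reduced Hamiltonian of Eq.~(\ref{ham}) has radius of convergence $1/(2z_*)$ in $\epsilon$, with $z_*$ given by Eq.~(\ref{zstar}). For the pendulum, with the standard integration constants:
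\begin{enumerate}
\item the series of the pair $(\theta,\Theta)$ has radius $\pi^2/16$ in $\epsilon$ for every real $\theta'$, and converges to $\mathcal{T}$ throughout the rotation regime;
\item Deprit's generator has radius $\Theta^2/[2(1+|\cos\theta|)]$ in $\kappa$ whenever $\sin\theta\ne0$.
\end{enumerate}
\end{theorem}

The rotation regime is $\Theta^2>2\kappa(1+\cos\theta)$. Therefore, where $-1<\cos\theta<0$, it contains points at which Deprit's generator diverges.

\section{Divergence of Hori's generator}\label{s:hori}

In this section there are $d\geq1$ degrees of freedom, and
\begin{equation}\label{hamd}
\mathcal{H}=\tfrac12(\Theta,\Theta)+\kappa\sum_{\mu\in\mathbb{Z}^d}V_\mu e^{i\mu\cdot\theta}.
\end{equation}
Here $(a,b)=a\cdot Mb$, with $M$ symmetric and positive definite. The potential is any nonconstant real trigonometric polynomial, not necessarily even. The momentum $\Theta$ is nonresonant, that is, $(\mu,\Theta)\ne0$ for every nonzero integer vector $\mu$. Functions of the momenta are understood as smooth germs at that point. The left side of Eq.~(\ref{homological}) becomes $(\Theta,\partial\chi_n/\partial\theta)$, and the integration constants are arbitrary.

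\subsection{The extreme harmonics}

Let $\Delta$ be the convex hull of $\{\mu:V_\mu\ne0\}$, which is symmetric about the origin, and let $\nu$ be one of its vertices. Consider the formal series whose coefficient of $\kappa^n$ has all its harmonics in $n\Delta$. They are closed under products and Poisson brackets, and they include $\mathcal{H}$. By induction they also include $\chi$, since solving the homological equation can only add the harmonic $0\in n\Delta$.

Let $\Pi$ retain only the harmonic $n\nu$ at order $\kappa^n$. Because $\nu$ is a vertex, the only way of writing $(n+m)\nu$ as the sum of points of $n\Delta$ and $m\Delta$ is $n\nu+m\nu$. Hence $\Pi$ preserves products and brackets. It annihilates $\kappa^n\Phi_n$ and $\kappa^n\av{\chi_n}$ for $n\ge1$. Applied to Eq.~(\ref{horieq}), it gives
\begin{equation}\label{top}
\exp(L_{\Pi\chi})\,\Pi\mathcal{H}=\tfrac12(\Theta,\Theta).
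\end{equation}
This equation has exactly one solution of the form $\sum_{n\ge1}\kappa^nb_n(\Theta)e^{in\nu\cdot\theta}$, because at order $n$ it determines $in(\nu,\Theta)\,b_n$ from the previous terms. Thus $\Pi\chi$ is independent of the integration constants.

To solve Eq.~(\ref{top}), introduce
\[
\sigma=(\nu,\nu),\qquad s=(\nu,\Theta),\qquad w=-\frac{\sigma\kappa V_\nu}{2s^2}\,e^{i\nu\cdot\theta}.
\]
Then $\{w,s\}=i\sigma w$, and
\[
\Pi\mathcal{H}=\frac{s^2}{2\sigma}(1-4w)+\left[\frac{(\Theta,\Theta)}{2}-\frac{s^2}{2\sigma}\right],
\]
where the term in square brackets commutes with $s$ and $w$.

Let $G(w)=\sum_{n\ge1}\gamma_nw^n$ be the unique formal series for which the time-one map of $\dot w=-wG(w)$ is the Koebe function
\[
R(w)=\frac{w}{(1+w)^2}.
\]
A vector field is invariant under its own flow. Here this means
\begin{equation}\label{julia}
G(R(w))=\frac{wR'(w)}{R(w)}\,G(w)=\frac{1-w}{1+w}\,G(w),
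\end{equation}
which, together with $\gamma_1=2$, determines
\[
G(w)=2w+w^2+w^3+\tfrac76w^4+\cdots .
\]

Now take $X=(is/\sigma)\,G(w)$. Since $\{w,X\}=-wG(w)$, the operator $\exp L_X$ sends $w$ to $R(w)$. It also preserves $X$, so by Eq.~(\ref{julia}) it sends $s$ to $s(1+w)/(1-w)$. The identity
\[
\left(\frac{1+w}{1-w}\right)^2\bigl(1-4R(w)\bigr)=1
\]
shows that $X$ solves Eq.~(\ref{top}). Therefore $\Pi\chi=X$, and the coefficient of $e^{in\nu\cdot\theta}$ in $\chi_n$ is
\begin{equation}\label{bn}
b_n=i\gamma_n\,\frac{s}{\sigma}\left(-\frac{\sigma V_\nu}{2s^2}\right)^{n}.
\end{equation}
For the pendulum, the two vertices $\nu=\pm1$ give
\begin{equation}\label{pendtop}
\chi_n=-\frac{2\gamma_n}{4^n\,\Theta^{2n-1}}\sin n\theta+\text{lower harmonics}.
\end{equation}
As a check, the standard choice gives $\chi_1=-\sin\theta/\Theta$ and $\chi_2=-\sin2\theta/(8\Theta^3)$. These equal $W_1$ and $W_2/2$ of \cite{LaraFerrer}, as they must.

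\subsection{Fatou coordinates}\label{s:fatou}

In the variable $z=1/(2w)$, the map $R$ and its vector field become
\[
f(z)=z+1+\frac1{4z},\qquad
j(z)=zG\Bigl(\frac1{2z}\Bigr)=\sum_{m\ge0}j_mz^{-m},\qquad j_m=\frac{\gamma_{m+1}}{2^{m+1}} .
\]
The series $j$ is the only formal solution of $j\circ f=f'j$ with $j_0=1$.

The following facts are the case at hand of \cite[Theorem 2]{DudkoSauzin}. For $0<\beta<\pi/2$ and large $r$, there are univalent functions $\alpha_\pm$ on the sectors $|z|>r$, $|\arg(\pm z)|<\pi/2+\beta$, such that
\begin{equation}\label{abel}
\alpha_\pm\circ f=\alpha_\pm+1,\qquad \alpha_\pm(z)=z-\tfrac14\log(\pm z)+O(1/z).
\end{equation}
The two remainders have the same uniform asymptotic expansion in powers of $1/z$, and the images of $\alpha_\pm$ contain sectors of the same kind. Univalent solutions of the first equation are unique up to an additive constant.

By uniqueness, $\alpha_\pm$ commute with complex conjugation. On slightly smaller sectors the expansions can be differentiated, so both functions $j_\pm=1/\alpha_\pm'$ have the asymptotic expansion $j$. Where the sectors overlap in $\Cp$ one has $\alpha_-=\Lambda\circ\alpha_+$. By Eq.~(\ref{abel}), $\Lambda(Z)-Z$ has period 1 and tends to $i\pi/4$ as $\im Z\to\infty$. Hence
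\begin{equation}\label{horn}
\Lambda(Z)=Z+\frac{i\pi}{4}+Ae^{2\pi iZ}+O(e^{4\pi iZ}).
\end{equation}

It is essential that $A\ne0$. This property is known from parabolic renormalization for maps with a single critical point in the basin \cite{InouShishikura,LanfordYampolsky}. A direct proof for $f$ follows, using univalent functions in the spirit of \cite{InouShishikura}. It relies on an observation that will be needed again in Section~\ref{s:even}:
\begin{itemize}
\item[($*$)] If $g:\Cp\to\Cp$ is holomorphic and $\im g(z)>\im z$ everywhere, then its iterates $g^n$ tend to infinity locally uniformly.
\end{itemize}
Indeed, imaginary parts increase along an orbit, so a bounded subsequence would accumulate inside $\Cp$. The imaginary part would then gain a fixed amount infinitely often, contradicting boundedness of that subsequence. Local uniformity follows because $g$ does not increase hyperbolic distances.

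The Joukowski map $f$ sends $\Cp$ conformally onto
\[
\Omega=\CC\setminus\bigl((-\infty,0]\cup[2,\infty)\bigr).
\]
Let $g:\Omega\to\Cp$ be its inverse. Since $\im f(z)=(1-1/(4|z|^2))\im z$, the restriction of $g$ to $\Cp$ satisfies ($*$), and $g(z)=z-1+o(1)$ there at infinity. Every orbit in $\Cp$ therefore enters the sector of $\alpha_-$, where $\alpha_-$ preserves the sign of the imaginary part. The formula $\alpha_-=\alpha_-\circ g^n+n$ then extends $\alpha_-$ to a univalent map of $\Cp$ into itself. Likewise, the formula $\psi(Z-n)=g^n(\psi(Z))$ extends $\psi=\alpha_+^{-1}$ from a right half-plane to a univalent map of $\Cp$ into itself.

Next, $g$ continues from $\Cp$ across $(2,\infty)$ as a real increasing function, with $g(x)<x-1$ and $g(2)=1/2$. The same formula therefore continues $\psi$ leftwards along the real axis. There is a real $Z_0$ with $\psi(Z_0)=2$, and $\psi$ maps $(Z_0-1,Z_0)$ increasingly onto $(1/2,2)$. By reflection, $\psi$ is univalent on
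\[
\Sigma=\Cp\cup\{Z_0-1<\re Z<Z_0\},
\]
preserves the sign of the imaginary part, and takes values in $\Omega$. Thus
\[
\Lambda=\alpha_-\circ g\circ\psi+1
\]
extends $\Lambda$ to a univalent map from $\Sigma$ into $\Cp$, with $\Lambda(Z+1)=\Lambda(Z)+1$ on $\Cp$.

This map is also injective modulo integers. If $\Lambda(Z_2)=\Lambda(Z_1)+n$ with $n\ge1$, then $\psi(Z_1)=g^n(\psi(Z_2))\in\Cp$. Hence $Z_1\in\Cp$ and $\Lambda(Z_1+n)=\Lambda(Z_2)$, so $Z_2=Z_1+n$.

It follows that $e^{2\pi i\Lambda}$ is a bounded univalent function of $\zeta=e^{2\pi i(Z-Z_0)}$ on $\CC\setminus[1,\infty)$, the singularity at $\zeta=0$ being removable. By Eq.~(\ref{horn}) it is a nonzero multiple of $\zeta+a\zeta^2+\cdots$, with $a=2\pi iAe^{2\pi iZ_0}$. The substitution $\zeta=4R(\xi)$ maps the unit disk onto this slit plane. After normalization it produces a bounded univalent function in the disk,
\[
\xi+(4a-2)\xi^2+\cdots .
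\]
Bieberbach's theorem \cite{Duren} states that the second coefficient of a normalized univalent function has modulus at most 2, with equality only for rotations of the Koebe function. These are unbounded. Therefore $|4a-2|<2$, which proves $A\ne0$.

\subsection{Growth of the coefficients}

Differentiation of $\alpha_-=\Lambda\circ\alpha_+$ gives $j_+=\Lambda'(\alpha_+)\,j_-$. By Eqs.~(\ref{abel}) and (\ref{horn}), the jump across the positive imaginary axis is
\begin{equation}\label{jump}
D(t)=j_+(it)-j_-(it)=B\,t^{-i\pi/2}e^{-2\pi t}\bigl(1+O(1/t)\bigr),
\end{equation}
where $B=2\pi iAe^{\pi^2/4}\ne0$. The jump at $-it$ is $\overline{D(t)}$.

Let $J=j_\pm$ for $\pm\re z>0$. By the asymptotic expansion, the integral of $J(z)z^{m-1}/(2\pi i)$ over a circle tends to $j_m$ as its radius tends to infinity. Apply Cauchy's theorem to the two half-annuli between this circle and a fixed circle of large radius $r_0$. In the limit,
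\[
j_m=\frac1\pi\,\im\left[i^m\int_{r_0}^\infty D(t)\,t^{m-1}\,\dd t\right]+O(r_0^m).
\]
By Eq.~(\ref{jump}), the integral equals
\[
B\,(2\pi)^{-m+i\pi/2}\,\Gamma(m-i\pi/2)+O\bigl((2\pi)^{-m}\Gamma(m-1)\bigr).
\]
Finally, $\Gamma(m-i\pi/2)=\Gamma(m)\,m^{-i\pi/2}(1+O(1/m))$ and $\gamma_n=2^nj_{n-1}$. Hence there are absolute constants $C>0$ and $\delta\in\mathbb{R}$ such that
\begin{equation}\label{gamma}
\gamma_n=C\,\frac{(n-2)!}{\pi^n}\left[\cos\left(\frac\pi2(n-\log n)+\delta\right)+O(1/n)\right].
\end{equation}
Consecutive phases differ by $\pi/2+o(1)$. Of any two large consecutive indices, at least one thus belongs to the set $\mathcal{N}$ on which the square bracket has modulus at least $1/2$.

Since $\max_\theta|\chi_n|\ge|b_n|$, this proves divergence in the uniform norm. It remains to exclude cancellations at typical angles. Choose an integer vector $h$ such that $h\cdot\mu$ attains its maximum $N$ on $\Delta$ only at $\nu$. By symmetry its minimum is $-N$, and for each $\theta$ there are $\zeta_1,\dots,\zeta_{2nN}\in\CC$ with
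\[
|\chi_n(\theta+th,\Theta)|=|b_n|\prod_{l=1}^{2nN}|e^{it}-\zeta_l|,\qquad n\in\mathcal{N},\quad t\in\mathbb{R}.
\]
The mean over $t$ of $\log^+(1/|e^{it}-\zeta|)$ is bounded independently of $\zeta$. Averaging over $t$ and then over $\theta$ shows that the nonnegative functions
\[
n^{-1}\log^+\bigl(|b_n|/|\chi_n|\bigr),\qquad n\in\mathcal{N},
\]
have bounded means on the torus. By Fatou's lemma their lower limit is finite almost everywhere. At each such $\theta$ there is $c>0$ with $|\chi_n|\ge c^n|b_n|$ for infinitely many $n\in\mathcal{N}$. In summary:

\begin{theorem}\label{th:hori}
Consider the Hamiltonian (\ref{hamd}) with any nonconstant real trigonometric polynomial potential, any nonresonant $\Theta$, and any integration constants. For each vertex $\nu$ of $\Delta$, the coefficient of $e^{in\nu\cdot\theta}$ in $\chi_n$ is given by Eq.~(\ref{bn}), where the universal numbers $\gamma_n$ satisfy Eq.~(\ref{gamma}). In particular,
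\[
\limsup_{n\to\infty}\left(\frac{\max_\theta|\chi_n|}{n!}\right)^{1/n}
\ge\frac{(\nu,\nu)\,|V_\nu|}{2\pi\,(\nu,\Theta)^2}.
\]
For almost every $\theta$ one has $\limsup_n(|\chi_n(\theta,\Theta)|/n!)^{1/n}>0$, and Hori's generator diverges there for every $\kappa\ne0$.
\end{theorem}

For the pendulum with the standard constants, factorial growth is the exact order. The upper bound follows from the finite difference argument of \cite{GelfreichVieiro}. Let $\mathcal{T}^*$ denote composition with $\mathcal{T}$. By Section~\ref{s:gen}, as formal series,
\[
-\frac{\partial\chi}{\partial\theta}=L_\chi\Theta=\sum_{l\ge1}\frac{(-1)^{l-1}}{l}(\mathcal{T}^*-1)^l\,\Theta ,
\]
and only the terms $l\le n$ contribute to order $\kappa^n$. In a complex neighborhood of the circle $\Theta=1$, $\mathcal{T}$ moves points by $O(\kappa)$. Its first $n$ iterates are therefore defined, with bounded $\Theta$, on that circle for $|\kappa|\le c/n$. The sum of the first $n$ terms is then $O(2^n)$, and Cauchy's inequality gives $\partial_\theta\chi_n=O((2n/c)^n)$. Using $\av{\chi_n}=0$ and homogeneity,
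\begin{equation}\label{twosided}
\frac1{4\pi\Theta^2}\le\limsup_{n\to\infty}\left(\frac{\max_\theta|\chi_n|}{n!}\right)^{1/n}<\infty .
\end{equation}

\section{Even analytic potentials}\label{s:even}

A general analytic potential has no extreme harmonic. For even potentials with the standard constants, the line $\theta=0$ can be used instead. It is invariant under the formal flow of $\chi$, because $\chi$ is odd. In the coordinate $z=\Theta^2/(2\kappa)$, the vector field on this line is a formal power series in $1/z$, now denoted
\[
j(z)=-\frac\Theta\kappa\,\frac{\partial\chi}{\partial\theta}(0,\Theta).
\]
By Section~\ref{s:gen} and Eq.~(\ref{PhiU}), its time-one map is $f(z)=U(z)-V(0)$. Therefore
\begin{equation}\label{julia2}
j\circ g=g'j,\qquad g(z)=f^{-1}(z)=F(z+V(0)),
\end{equation}
and $j\neq0$ because $g$ is not the identity. Replacing $(V,\kappa)$ by $(-V,-\kappa)$ if needed, assume $V(0)\le0$. Suppose, for a contradiction, that $j$ converges for large $|z|$.

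First, $j$ extends to $\Cp$. In Eq.~(\ref{Frho}) one has $2\re\rho\,\im\rho=\im u$. Since $\rho$ and $1/\rho$ each stay in one quadrant, the Cauchy--Schwarz inequality gives
\[
\im F=2\av{\re\rho}\av{\im\rho}>\im u,\qquad
|F'|\ge\tfrac12\av{|\rho|}\av{1/|\rho|}\ge\tfrac12 .
\]
The first inequality is strict because $V$ is not constant. By ($*$), the formula $j=(j\circ g^n)/(g^n)'$ extends $j$ holomorphically to $\Cp$, where Eq.~(\ref{julia2}) still holds.

Second, let $x_0=V_+-V(0)$. For $u\ge V_+$ one has $F(u)<\av{\rho^2}=u$. Hence $g$ is increasing on $[x_0,\infty)$, with $g(x)<x$ and $g(x_0)=z_+$. Its inverse $f$ is analytic on $(z_+,\infty)$, has positive derivative, and moves every point to $+\infty$ under iteration. The formula $j=(j\circ f^n)/(f^n)'$ thus continues $j$ analytically along $(z_+,\infty)$, without zeros. By the identity theorem this continuation agrees with the one in $\Cp$. As $x_0>z_+$, it follows that $j(z)\to j(x_0)\ne0$ when $z\to x_0$ in $\Cp$.

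Finally, take this limit in
\begin{equation}\label{twice}
j\bigl(g(g(z))\bigr)=g'(g(z))\,g'(z)\,j(z).
\end{equation}
Fatou's lemma gives $\av{1/|\rho|}\to\infty$ as $u\to V_+$, while $\av{|\rho|}\to\sqrt{z_+}$. Hence $|g'(z)|\to\infty$. Since also $|g'(g(z))|\ge1/2$, the right side of Eq.~(\ref{twice}) tends to infinity. On the left side, $g(g(z))$ tends to $F(u_0+i0)$, where $u_0=z_++V(0)$. The inequalities $0<z_+<V_+$ and $V_-\le V(0)\le0$ place $u_0$ strictly inside the slit, so
\[
\im F(u_0+i0)=2\bigl\langle\sqrt{[u_0-V]^+}\bigr\rangle\bigl\langle\sqrt{[V-u_0]^+}\bigr\rangle>0 .
\]
The function $j$ is holomorphic at this point, and the left side stays bounded. This contradiction proves:

\begin{theorem}\label{th:even}
For every nonconstant, even, real analytic periodic potential, Hori's generator with the standard integration constants is such that
\[
\sum_{n\ge1}\kappa^n\,\frac{\partial\chi_n}{\partial\theta}(0,\Theta)
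\]
diverges for all $\kappa\ne0$ and $\Theta>0$. In particular, the series of $\chi$ does not converge uniformly in any complex neighborhood of $\theta=0$.
\end{theorem}

\section{Conclusion}

The Lie transforms solution of the rotating pendulum needs no smallness assumption beyond rotation itself, since its series converge up to the separatrix. The generators behave differently. Deprit's converges in an explicit smaller domain. Hori's has zero radius of convergence for every choice of integration constants, and the same holds for all rotors perturbed by a nonconstant trigonometric polynomial. Thus the formal equivalence of the two methods does not extend to the convergence of their generators, and factorial growth of Hori's generator is no evidence of nonintegrability. Computations to a fixed order remain valid with either method.

The exact value of the upper limit in Eq.~(\ref{twosided}) has not been determined. For potentials that are not trigonometric polynomials, divergence has been proved only in the even case with the standard integration constants.

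\begin{thebibliography}{99}

\bibitem{Brizard} A.~J. Brizard, Jacobi zeta function and action-angle coordinates for the pendulum, Commun. Nonlinear Sci. Numer. Simul. 18 (2013) 511--518; arXiv:1108.4970.

\bibitem{LaraFerrer} M. Lara, S. Ferrer, Expanding the simple pendulum's rotation solution in action-angle variables, arXiv:1503.03358 (2015).

\bibitem{Deprit} A. Deprit, Canonical transformations depending on a small parameter, Celest. Mech. 1 (1969) 12--30.

\bibitem{SussmanWisdom} G.~J. Sussman, J. Wisdom, Structure and Interpretation of Classical Mechanics, MIT Press, 2001.

\bibitem{BiascoChierchia} L. Biasco, L. Chierchia, Complex Arnol'd--Liouville maps, arXiv:2306.00875 (2023).

\bibitem{BasarDunne} G. Ba\c{s}ar, G.~V. Dunne, Resurgence and the Nekrasov--Shatashvili limit: connecting weak and strong coupling in the Mathieu and Lam\'e systems, arXiv:1501.05671 (2015).

\bibitem{Hori} G. Hori, Theory of general perturbations with unspecified canonical variables, Publ. Astron. Soc. Japan 18 (1966) 287--296.

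\bibitem{HenrardRoels} J. Henrard, J. Roels, Equivalence for Lie transforms, Celest. Mech. 10 (1974) 497--512.

\bibitem{Neishtadt} A.~I. Neishtadt, The separation of motions in systems with rapidly rotating phase, J. Appl. Math. Mech. 48 (1984) 133--139.

\bibitem{GelfreichVieiro} V. Gelfreich, A. Vieiro, On exponentially accurate approximation of a near the identity map by an autonomous flow, arXiv:2411.03188 (2024).

\bibitem{Beauchard} K. Beauchard, J. Le Borgne, F. Marbach, On expansions for nonlinear systems, error estimates and convergence issues, arXiv:2012.15653.

\bibitem{GreenePercival} J.~M. Greene, I.~C. Percival, Hamiltonian maps in the complex plane, Physica D 3 (1981) 530--548.

\bibitem{Szekeres} G. Szekeres, Fractional iteration of entire and rational functions, J. Austral. Math. Soc. 4 (1964) 129--142.

\bibitem{Baker} I.~N. Baker, Fractional iteration near a fixpoint of multiplier 1, J. Austral. Math. Soc. 4 (1964) 143--148.

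\bibitem{DudkoSauzin} A. Dudko, D. Sauzin, The resurgent character of the Fatou coordinates of a simple parabolic germ, arXiv:1307.8093 (2013).

\bibitem{WhittakerWatson} E.~T. Whittaker, G.~N. Watson, A Course of Modern Analysis, 4th ed., Cambridge University Press, 1927, Chapters XXI--XXII.

\bibitem{InouShishikura} H. Inou, M. Shishikura, The renormalization for parabolic fixed points and their perturbation, preprint (2006).

\bibitem{LanfordYampolsky} O. Lanford III, M. Yampolsky, The fixed point of the parabolic renormalization operator, arXiv:1108.2801 (2011).

\bibitem{Duren} P.~L. Duren, Univalent Functions, Springer, 1983, Chapter 2.

\end{thebibliography}
\end{document}
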